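\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper,margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\vp}{\varphi}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\e}{{\rm e}}
\newcommand{\I}{{\rm i}}
\newcommand{\di}{\,{\rm d}}

\begin{document}

\title{A short proof of norm resolvent convergence\\ for discrete Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
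\noindent
Cornean, Garde, and Jensen proved that finite difference Dirac operators in dimensions one to three converge to the free Dirac operator in norm resolvent sense, at a rate linear in the mesh size, once a Wilson term is added to the mass. For forward-backward differences in dimension one no such term is needed. We give a short, self-contained proof of this theorem, under the original hypotheses and for all the models at once. The Wilson term dominates the discretization error, and after one iteration of the resolvent identity this fact replaces the elliptic estimates of the earlier proofs. The embedding into the continuum is handled without sums over the dual lattice. We also recover the accompanying results on unmodified models and on H\"older continuous potentials, the latter with a better rate.
\end{abstract}

\section{Introduction}

We revisit the theorem of Cornean, Garde, and Jensen~\cite{CGJ} on the approximation of Dirac operators by finite difference operators. Our aim is a proof that uses only the block structure common to all the models, and that requires no computation of the eigenvalues of their symbols.

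We begin with the setting. Let $d\in\{1,2,3\}$, and put $\nu=2$ for $d=1,2$ and $\nu=4$ for $d=3$. For a mesh size $h>0$ let
\begin{equation*}
\cH=L^2(\bR^d)\otimes\bC^\nu,\qquad
\cH_h=\ell^2(h\bZ^d)\otimes\bC^\nu,\qquad
\norm{u}_{\cH_h}^2=h^d\sum_{k\in\bZ^d}\abs{u(k)}^2.
\end{equation*}
The two spaces are connected by $J_h\colon\cH_h\to\cH$ and $K_h\colon\cH\to\cH_h$,
\begin{equation*}
(J_hu)(x)=\sum_{k\in\bZ^d}\vp_0(\tfrac xh-k)u(k),\qquad
(K_hf)(k)=\frac1{h^d}\int_{\bR^d}\overline{\psi_0(\tfrac xh-k)}f(x)\di x.
\end{equation*}
Throughout, the scalar functions $\vp_0$ and $\psi_0$ satisfy the hypotheses of~\cite{CGJ}, which are recalled in Assumption~\ref{assump}.

One formula describes all the Dirac operators involved. For a $d$-tuple $s$ of numbers or operators, define $B(s)$ in dimensions one, two, and three, respectively, as
\begin{equation*}
s_1,\qquad s_1+\I s_2,\qquad
\begin{bmatrix}s_3&s_1-\I s_2\\ s_1+\I s_2&-s_3\end{bmatrix},
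\end{equation*}
and set
\begin{equation*}
G(s,\mu)=\begin{bmatrix}\mu&B(s)^\ast\\ B(s)&-\mu\end{bmatrix}.
\end{equation*}
Here and below scalars are identified with multiples of the identity. The free Dirac operator of mass $m\geq0$ is $H_0=G(-\I\nabla,m)$, with domain $H^1(\bR^d)\otimes\bC^\nu$. In terms of the shifts $(S_ju)(k)=u(k+e_j)$, $j=1,\dots,d$, let
\begin{equation*}
D^+_{h;j}=\frac{S_j-1}{\I h},\qquad
D^{\rm s}_{h;j}=\frac{S_j-S_j^{-1}}{2\I h},\qquad
-\Delta_h=\frac1{h^2}\sum_{j=1}^d(2-S_j-S_j^{-1}).
\end{equation*}
The forward-backward model, the symmetric model, and their modified versions are
\begin{equation}\label{models}
\begin{aligned}
H^{\rm fb}_{0,h}&=G(D_h^+,m),&\qquad
\widetilde H^{\rm fb}_{0,h}&=G(D_h^+,m-h\Delta_h),\\
H^{\rm s}_{0,h}&=G(D_h^{\rm s},m),&
\widetilde H^{\rm s}_{0,h}&=G(D_h^{\rm s},m-h\Delta_h).
\end{aligned}
\end{equation}
The correction $-h\Delta_h$ to the mass is the \emph{Wilson term} of lattice field theory; see~\cite{N}. The main result is the following, where $(-m,m)$ is empty if $m=0$.

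\begin{theorem}[{\cite[Theorem~1.1]{CGJ}}]\label{thm11}
Take for $H_{0,h}$ one of the modified operators $\widetilde H^{\rm fb}_{0,h}$, $\widetilde H^{\rm s}_{0,h}$ with $d=1,2,3$, or $H^{\rm fb}_{0,h}$ with $d=1$. For every compact $K\subset(\bC\setminus\bR)\cup(-m,m)$ there is a constant $C$ with
\begin{equation*}
\norm{J_h(H_{0,h}-z)^{-1}K_h-(H_0-z)^{-1}}_{\cB(\cH)}\leq Ch,
\qquad z\in K,\quad 0<h\leq1.
\end{equation*}
\end{theorem}

A bounded H\"older continuous potential can be added; see Theorem~\ref{thmV}. The remaining models converge only in a weaker sense.

\begin{theorem}[{\cite[Theorem~1.2]{CGJ}}]\label{thm12}
Take for $H_{0,h}$ either $H^{\rm s}_{0,h}$ with $d=1,2,3$, or $H^{\rm fb}_{0,h}$ with $d=2,3$.
\begin{enumerate}[\rm(i)]
\item There is no $z\in(\bC\setminus\bR)\cup(-m,m)$ for which $J_h(H_{0,h}-z)^{-1}K_h$ tends to $(H_0-z)^{-1}$ in the norm of $\cB(\cH)$ as $h\to0$.
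\item The estimate of Theorem~\ref{thm11} holds in the norm of $\cB(H^1(\bR^d)\otimes\bC^\nu,\cH)$.
\end{enumerate}
\end{theorem}

Estimates of this kind go back to Nakamura and Tadano~\cite{NT}, who treated Schr\"odinger operators. Biorthogonal embeddings and more general Fourier multipliers were considered in~\cite{CGJ1}. The work closest to ours, apart from~\cite{CGJ}, is that of Nakamura~\cite[section~4]{N}. He sketches a proof for the modified symmetric model in any dimension, with an isometric embedding and a general coefficient in the Wilson term. Schmidt and Umeda~\cite{SU2,SU3} prove strong convergence, and the failure of norm convergence, for $H^{\rm fb}_{0,h}$ embedded by step functions.

The proofs in~\cite{CGJ,N} rest on two computations. The first is an elliptic estimate for the discrete symbol, which says that its resolvent is $O(\abs\xi^{-1})$ uniformly in $h$. It is derived from the eigenvalues of the symbol. In~\cite[Lemmas~3.1, 4.1, 4.7, and~5.3]{CGJ} this is done model by model. The modified models need separate arguments for low and high frequencies, and for forward-backward differences with $d\geq2$ there are cross terms to absorb. Uniform elliptic estimates are also the starting point of the recent papers~\cite{FM,Ni} on related operators. The second computation expands the embedded operators in sums over the dual lattice, which are then estimated term by term, as in~\cite{NT}.

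We need neither computation. The Wilson term alone bounds the resolvent of the discrete symbol by $C/(h\abs\xi^2)$. This is weaker than the elliptic estimate, but it exactly compensates the discretization error, which is $O(h\abs\xi^2)$. In the second order resolvent identity nothing more is required; see Lemma~\ref{lemmaKey}. The sums over the dual lattice are replaced by the three identities of Lemma~\ref{lemmaJK}.

We keep from~\cite{NT,CGJ1,CGJ} the Taylor estimate~\eqref{taylor} and the idea of splitting off the term $(J_hK_h-1)(H_0-z)^{-1}$. The identity~\eqref{square} is standard~\cite[chapter~5]{T}, and the lower bound by the Wilson term is used in~\cite{CGJ} at high frequencies. Iterating the resolvent identity is classical, as is letting a difference scheme act on functions of a continuous variable; for the latter see e.g.~\cite{LR}.

Section~\ref{sectPrelim} reduces the problem to an estimate for matrices. Section~\ref{sectFree} contains the proofs of Theorem~\ref{thm11} and Theorem~\ref{thm12}(i), and section~\ref{sectSobolev} that of Theorem~\ref{thm12}(ii). Potentials are treated in section~\ref{sectV}.

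\section{Preliminaries}\label{sectPrelim}

Fix a compact set $K\subset(\bC\setminus\bR)\cup(-m,m)$. From now on $z\in K$ and $0<h\leq1$, and $C$ and $c$ denote positive constants independent of $z$, $h$, and the frequency $\xi$. In this section $H_{0,h}$ is any of the four operators~\eqref{models}.

\subsection{Fourier transforms and symbols}

We use the transforms
\begin{equation*}
\widehat f(\xi)=\frac1{(2\pi)^{d/2}}\int_{\bR^d}\e^{-\I x\cdot\xi}f(x)\di x,\qquad
(\sfF_hu)(\xi)=\frac{h^d}{(2\pi)^{d/2}}\sum_{k\in\bZ^d}\e^{-\I hk\cdot\xi}u(k).
\end{equation*}
The first is unitary on $\cH$. The second is unitary from $\cH_h$ onto $L^2([-\frac\pi h,\frac\pi h]^d)\otimes\bC^\nu$, and we regard $\sfF_hu$ as a periodic function on $\bR^d$.

Let $A_h$ be the operator on $\cH$ defined by the same formula as $H_{0,h}$, with each $S_j$ replaced by the translation $f\mapsto f(\,\cdot+he_j)$. The symbol of $H_0$ is $G_0(\xi)=G(\xi,m)$, while $H_{0,h}$ and $A_h$ both have the symbol
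\begin{equation*}
G_{0,h}(\xi)=G\bigl(s_h(\xi),m+\varepsilon w_h(\xi)\bigr),\qquad
w_h(\xi)=\frac4h\sum_{j=1}^d\sin^2(\tfrac h2\xi_j).
\end{equation*}
Here $\varepsilon=1$ for the modified models and $\varepsilon=0$ otherwise. The $j$th component of $s_h(\xi)$ is $(\e^{\I h\xi_j}-1)/(\I h)$ in the forward-backward case, and the real part of this number in the symmetric case. In both cases it differs from $\xi_j$ by at most $\frac12h\xi_j^2$. Since $0\leq w_h(\xi)\leq h\abs\xi^2$ and $\norm{G(s,\mu)}\leq\abs\mu+\sum_j\abs{s_j}$, the error
$E_h(\xi)=G_{0,h}(\xi)-G_0(\xi)=G(s_h(\xi)-\xi,\varepsilon w_h(\xi))$ satisfies
\begin{equation}\label{taylor}
\norm{E_h(\xi)}\leq\tfrac32h\abs\xi^2,\qquad\xi\in\bR^d.
\end{equation}

For $s\in\bC^d$ and $\mu\in\bR$, block multiplication gives
\begin{equation}\label{square}
G(s,\mu)^2=\mu^2+\begin{bmatrix}B(s)^\ast B(s)&0\\0&B(s)B(s)^\ast\end{bmatrix}\geq\mu^2.
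\end{equation}
If $s$ is real, or if $d=1$, this square equals $\mu^2+\abs s^2$.

\begin{lemma}\label{lemmaX}
If $X$ is a self-adjoint matrix with $X^2\geq m^2+a^2$ for some $a\geq0$, then $\norm{(X-z)^{-1}}\leq C/(1+a)$, where $C$ depends only on $K$ and $m$.
\end{lemma}

\begin{proof}
Each eigenvalue $\lambda$ of $X$ has $\abs\lambda\geq\max\{m,a\}$, and $(1+\abs\lambda)/\abs{\lambda-z}$ is bounded for $z\in K$ and real $\lambda$ with $\abs\lambda\geq m$.
\end{proof}

Thus $r_0(\xi)=(G_0(\xi)-z)^{-1}$ and $r_h(\xi)=(G_{0,h}(\xi)-z)^{-1}$ exist, and
\begin{equation}\label{basic}
\norm{r_0(\xi)}\leq\frac C{1+\abs\xi},\qquad\norm{r_h(\xi)}\leq C,\qquad\xi\in\bR^d.
\end{equation}
In particular $z$ lies in the resolvent sets of $H_0$, $H_{0,h}$, and $A_h$. We abbreviate
\begin{equation*}
R_0=(H_0-z)^{-1},\qquad R_{0,h}=(H_{0,h}-z)^{-1},\qquad T_h=J_hR_{0,h}K_h-R_0.
\end{equation*}

\subsection{Embedding and discretization operators}

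Let $\Omega_0=[-\frac\pi2,\frac\pi2]^d$ and $\Omega=[-\frac{3\pi}2,\frac{3\pi}2]^d$.

\begin{assumption}[{\cite[Assumptions~2.1 and~2.2]{CGJ}}]\label{assump}
The integer translates of $\vp_0$ and those of $\psi_0$ form biorthogonal Riesz sequences in $L^2(\bR^d)$. Both $\widehat\vp_0$ and $\widehat\psi_0$ are essentially bounded, supported in $\Omega$, and bounded away from zero on $\Omega_0$.
\end{assumption}

The upper Riesz bound for $\vp_0$ means that $J_1$ is bounded, the one for $\psi_0$ means that $K_1^\ast$ is bounded, and biorthogonality means that $K_1J_1=1$. By scaling,
\begin{equation}\label{JK}
\norm{J_h}\leq C,\qquad\norm{K_h}\leq C,\qquad K_hJ_h=1.
\end{equation}
Transforming the definition of $J_h$ term by term gives
\begin{equation}\label{FJ}
\widehat{J_hu}(\xi)=(2\pi)^{d/2}\,\widehat\vp_0(h\xi)\,(\sfF_hu)(\xi),
\end{equation}
first for finitely supported $u$, and then for all $u\in\cH_h$ by continuity.

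Let $P_h$ and $Q_h$ be the orthogonal projections in $\cH$ that cut off $\widehat f$ to $h^{-1}\Omega_0$ and $h^{-1}\Omega$, respectively.

\begin{lemma}\label{lemmaJK}
We have $H_{0,h}K_h=K_hA_h$, \ $K_hQ_h=K_h$, \ and \ $J_hK_hP_h=P_h$.
\end{lemma}

\begin{proof}
A change of variables gives $S_jK_hf=K_h(f(\,\cdot+he_j))$, and $K_h$ commutes with constant matrices. This proves the first identity. The second holds because the Fourier transform of $\psi_0(\frac\cdot h-k)$ is supported in $h^{-1}\Omega$.

For the third let $f=P_hf$. Define $u\in\cH_h$ by setting $(\sfF_hu)(\xi)=(2\pi)^{-d/2}\widehat f(\xi)/\widehat\vp_0(h\xi)$ on $h^{-1}\Omega_0$ and $\sfF_hu=0$ on the rest of $[-\frac\pi h,\frac\pi h]^d$. The cubes $\Omega_0+2\pi n$, $n\in\bZ^d\setminus\{0\}$, meet $\Omega$ in null sets, so~\eqref{FJ} shows that $J_hu=f$. Hence $J_hK_hf=J_hu=f$ by~\eqref{JK}.
\end{proof}

\begin{lemma}\label{lemmaRed}
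We have $\norm{(J_hK_h-1)R_0}\leq Ch$, and
\begin{equation}\label{reduction}
\norm{T_hf}\leq C\norm{(r_h-r_0)\widehat f\,}_{L^2(h^{-1}\Omega)}+Ch\norm f,\qquad f\in\cH.
\end{equation}
\end{lemma}

\begin{proof}
By the third identity in Lemma~\ref{lemmaJK}, $(J_hK_h-1)R_0=(J_hK_h-1)(1-P_h)R_0$. Since $\abs\xi\geq\frac\pi{2h}$ outside $h^{-1}\Omega_0$, the first claim follows from~\eqref{basic} and~\eqref{JK}. The other two identities give $R_{0,h}K_h=K_h(A_h-z)^{-1}$ and then
\begin{equation*}
T_h=J_hK_hQ_h\bigl((A_h-z)^{-1}-R_0\bigr)+(J_hK_h-1)R_0.
\end{equation*}
Now~\eqref{reduction} follows from Plancherel's theorem.
\end{proof}

\section{The free Dirac operator}\label{sectFree}

\subsection{Norm resolvent convergence}

\begin{lemma}\label{lemmaKey}
For the models in Theorem~\ref{thm11} we have $\norm{r_h(\xi)-r_0(\xi)}\leq Ch$ whenever $h\xi\in\Omega$.
\end{lemma}

\begin{proof}
We suppress the argument $\xi$. Each of these models satisfies
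\begin{equation*}
G_{0,h}^2\geq m^2+(\tfrac12w_h)^2.
\end{equation*}
Indeed, for the modified models $G_{0,h}^2\geq(m+w_h)^2$ by~\eqref{square}. For $H^{\rm fb}_{0,h}$ with $d=1$ we have $G_{0,h}^2=m^2+\abs{s_h}^2$, and $\abs{s_h}=\frac2h\abs{\sin(\frac h2\xi)}\geq\frac12w_h$.

As $\abs{\sin t}\geq c\abs t$ for $\abs t\leq\frac{3\pi}4$, we have $w_h\geq ch\abs\xi^2$ for $h\xi\in\Omega$. Lemma~\ref{lemmaX} therefore gives $\norm{r_h}\leq C/(1+h\abs\xi^2)$. Together with~\eqref{taylor} and~\eqref{basic} this yields
\begin{equation}\label{two}
\norm{r_hE_h}\leq C\qquad\text{and}\qquad\norm{r_0E_hr_0}\leq Ch.
\end{equation}
The resolvent identity reads $r_h=(1-r_hE_h)r_0$. Using it twice, we obtain
\begin{equation*}
r_0-r_h=r_hE_hr_0=(1-r_hE_h)\,r_0E_hr_0,
\end{equation*}
and~\eqref{two} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm11}]
Inserting Lemma~\ref{lemmaKey} in~\eqref{reduction} gives $\norm{T_hf}\leq Ch\norm f$.
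\end{proof}

\begin{remark}
Replace the Wilson term in either modified model by $-\rho\Delta_h$, $\rho>0$. Then $\norm{E_h}\leq(h+\rho)\abs\xi^2$ and $\norm{r_h}\leq C/(1+\rho\abs\xi^2)$ for $h\xi\in\Omega$. The two bounds in~\eqref{two} become $C(1+h/\rho)$ and $C(h+\rho)$, so $\norm{T_h}\leq C(\rho+h^2/\rho)$ with $C$ independent of $\rho$. This is the rate found for symmetric differences in~\cite[section~4]{N}.
\end{remark}

\subsection{Failure of norm convergence for the remaining models}

We test $T_h$ near a spurious zero of the massless symbol. The zeros used are those of~\cite{CGJ}; see also~\cite{SU3}.

\begin{proof}[Proof of Theorem~\ref{thm12}(i)]
Take $K=\{z\}$. For the symmetric model let $p=(\pi,\dots,\pi)$, so that $s_h(p/h)=0$. For the forward-backward model let $p=(\frac\pi2,-\frac\pi2,0)$, so that $s_h(p/h)=\frac{1+\I}h(1,\I,0)$; the last entries are dropped if $d=2$. In all cases the first column of $B(s_h(p/h))$ vanishes. The first basis vector $v$ of $\bC^\nu$ thus satisfies $G_{0,h}(p/h)v=mv$, and $\abs{r_h(p/h)v}=\abs{m-z}^{-1}$.

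Since $r_h$ is continuous and periodic, for each $h$ we can choose a unit vector $u\in\cH_h$ with $\norm{R_{0,h}u}\geq\frac12\abs{m-z}^{-1}$, such that $(\sfF_hu)(\xi)=0$ unless $h\xi$ is within distance $1$ of $p+2\pi\bZ^d$. All points of $p+2\pi\bZ^d$ have length greater than $2$. Hence $\widehat{J_hu}$ vanishes for $\abs\xi\leq1/h$ by~\eqref{FJ}, and $\norm{R_0J_hu}\leq Ch$ by~\eqref{basic}. From~\eqref{JK} we get
\begin{equation*}
\frac1{2\abs{m-z}}\leq\norm{R_{0,h}u}=\norm{K_h(T_h+R_0)J_hu}\leq C\norm{T_h}+Ch.
\end{equation*}
Consequently $\liminf_{h\to0}\norm{T_h}>0$.
\end{proof}

\section{Sobolev space estimates and strong convergence}\label{sectSobolev}

Here a single use of the resolvent identity suffices.

\begin{proof}[Proof of Theorem~\ref{thm12}(ii)]
By~\eqref{taylor} and~\eqref{basic},
\begin{equation*}
\norm{r_h(\xi)-r_0(\xi)}=\norm{r_h(\xi)E_h(\xi)r_0(\xi)}\leq Ch\abs\xi.
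\end{equation*}
Hence~\eqref{reduction} gives $\norm{T_hf}\leq Ch\norm f_{H^1}$.
\end{proof}

The operators $T_h$ are uniformly bounded on $\cH$ by~\eqref{basic} and~\eqref{JK}. By density of $H^1$ they therefore tend to zero strongly.

\section{Perturbed Dirac operators}\label{sectV}

\begin{assumption}\label{assumpV}
The potential $V\colon\bR^d\to\cB(\bC^\nu)$ takes self-adjoint values, is bounded, and is H\"older continuous of order $\theta\in(0,1]$. Moreover, $\abs{\psi_0(x)}\leq C(1+\abs x)^{-\tau}$ for some $\tau>d$.
\end{assumption}

Put $V_h(k)=V(hk)$, and fix any $\gamma$ with
\begin{equation*}
0<\gamma\leq\theta\qquad\text{and}\qquad\gamma<\tau-d.
\end{equation*}
The exponent $\theta'=(\frac1\theta+\frac1{\tau-d})^{-1}$ of~\cite[Theorem~7.4]{CGJ} is smaller than both $\theta$ and $\tau-d$, so it is admissible. If $\tau>d+\theta$ one can take $\gamma=\theta$. We follow the scheme of~\cite[section~4]{CGJ1}, estimating the commutator by Schur's test.

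\begin{lemma}\label{lemmaV}
Under Assumption~\ref{assumpV} we have $\norm{K_hV-V_hK_h}\leq Ch^\gamma$.
\end{lemma}

\begin{proof}
Since $V$ is bounded, $\norm{V(x)-V(y)}\leq C\abs{x-y}^\gamma$ for all $x$ and $y$. Let $g(y)=(1+\abs y)^{\gamma-\tau}$. Substituting $x=hy$ in the definition of $K_h$ gives
\begin{equation*}
\abs{((K_hV-V_hK_h)f)(k)}\leq Ch^\gamma\int_{\bR^d}g(y-k)\abs{f(hy)}\di y.
\end{equation*}
As $\tau-\gamma>d$, the function $g$ is integrable and $\sum_kg(y-k)$ is bounded. By the Cauchy--Schwarz inequality,
\begin{equation*}
\norm{(K_hV-V_hK_h)f}^2\leq Ch^{2\gamma+d}\sum_{k\in\bZ^d}\int_{\bR^d}g(y-k)\abs{f(hy)}^2\di y\leq Ch^{2\gamma}\norm f^2.\qedhere
\end{equation*}
\end{proof}

\begin{theorem}\label{thmV}
Suppose Assumption~\ref{assumpV} holds. With $H_{0,h}$ as in Theorem~\ref{thm11}, put $H=H_0+V$ and $H_h=H_{0,h}+V_h$. For every compact $K\subset\bC\setminus\bR$ there is a constant $C$ with
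\begin{equation*}
\norm{J_h(H_h-z)^{-1}K_h-(H-z)^{-1}}_{\cB(\cH)}\leq Ch^\gamma,\qquad z\in K,\quad0<h\leq1.
\end{equation*}
\end{theorem}

\begin{proof}
The resolvents $R=(H-z)^{-1}$ and $R_h=(H_h-z)^{-1}$ have norm at most $\abs{\operatorname{Im}z}^{-1}$, and they satisfy $R=R_0(1-VR)$ and $R_h=(1-R_hV_h)R_{0,h}$. By~\eqref{JK},
\begin{equation*}
K_hT_h=R_{0,h}K_h-K_hR_0=R_{0,h}(K_hH_0-H_{0,h}K_h)R_0.
\end{equation*}
It follows that
\begin{align*}
R_hK_h-K_hR&=R_h(K_hH-H_hK_h)R\\
&=(1-R_hV_h)K_hT_h(1-VR)+R_h(K_hV-V_hK_h)R,
\end{align*}
which is $O(h^\gamma)$ in norm by Theorem~\ref{thm11} and Lemma~\ref{lemmaV}. Finally,
\begin{equation*}
J_hR_hK_h-R=J_h(R_hK_h-K_hR)+(J_hK_h-1)R_0(1-VR),
\end{equation*}
and the last term is $O(h)$ by Lemma~\ref{lemmaRed}.
\end{proof}

\end{document}
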